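\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\clip}{clip}

\title{Honest Without Saying So:\\ A Signal-Free No-Regret Framework for Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kangarshahi, Hsieh, Sahin and Cevher showed that decentralized players of a
zero-sum game can approach its value at rate $O(1/T)$, with regret $O(\log T)$
when both are honest and $O(\sqrt T)$ against an adversary. Neither player knows
the horizon or the number of the opponent's strategies. We give a short proof of
this theorem. It rests on one observation: when the players play running averages
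of optimistic Hedge, two consecutive plays determine a number that both can
compute and that bounds the instantaneous regret of each, up to a small error.
Comparing the sum of these numbers with $\sqrt t$ tells the players when to use
ordinary Hedge instead, and they agree automatically. No signaling rounds,
doubling estimates or new robust algorithm are needed. The only outside result
used is Pinsker's inequality.
\end{abstract}

\section{Introduction}

Two learners in a repeated zero-sum game can approach equilibrium much faster than
worst-case regret bounds suggest. \citet{ddk} asked for a simple decentralized
algorithm that achieves the fast rate and remains safe against an opponent who
does not cooperate. \citet{khsc} answered with an algorithm whose actual plays
approach the value of the game at rate $O(1/T)$.

The natural plan is to run a fast method and to abandon it when the regret exceeds
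what honest play allows. The obstacle is that the honest bound involves the number
of the opponent's strategies, which is unknown. False alarms can therefore occur,
and after one, both players must leave and resume the fast method in the same
rounds. \citet{khsc} arrange this with a protocol. Each player maintains a
doubling estimate $b$ of the unknown constant, announces alarms in extra signaling
rounds, and tests for the opponent's announcements. Every alarm is followed by a
block of about $b^4$ rounds of a purpose-built robust mirror descent.

We show that the protocol can be dropped. Instead of its own regret, each player
monitors a substitute that has the same value for both. The whole switching
mechanism is then one comparison per round, and its analysis is
Lemma~\ref{lem:key} below.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l||c|c|c|c|c|}\hline
 & \textbf{Honest $R_T$} & \textbf{Adversarial $R_T$} & \textbf{Game Value}
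 & \textbf{Oracle} & \textbf{Switching}\\\hline\hline
\citet{khsc} & $O(\log T)$ & $O(\sqrt T)$ & $O(1/T)$ & $|A|_{\max}$
 & signals, doubling\\\hline
\citet{cz} & $O(\log T)$ & $O(\sqrt T)$ & $O(1/T)$ & $\|A\|_2$
 & adaptive steps\\\hline
This paper & $O(\log T)$ & $O(\sqrt T)$ & $O(1/T)$ & $|A|_{\max}$
 & one shared test\\\hline
\end{tabular}
\caption{Rates for the strategies actually played, and the bound on $A$ that must
be known in advance.}
\end{table}

\subsection{Related Work}

\noindent\textbf{Algorithms for Decentralized Games:}
The closest work is \citet{khsc}. We take two ideas from it: playing the running
averages of an optimistic method, and using the fact that a payoff between
strategies from different rounds is visible to both players. They use the second
idea to recognize a best response sent as a signal. Our contribution is to see
that the ordinary plays already carry the required information.

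The fast routine and its rate are known. Optimistic Hedge is due to \citet{rs} and
\citet{sals}, and \citet{tsuchiya} gives sharp constants. \citet{clwz} develop
playing the averages into a general reduction, which gives the shortest proof we
know of the honest rates alone. \citet{cz} obtain all three rates in monotone
games by a longer potential argument. Their players need a bound on the Euclidean
Lipschitz constant, which for a matrix game can grow with the opponent's
dimension. Adaptive methods \citep{ham,yz} combine bounded total regret in
self-play with $O(\sqrt T)$ adversarial regret, but the resulting $O(1/T)$ rate is
for time averages, not for the strategies played.

\medskip
\noindent\textbf{Meta-Algorithms:}
The customary way to make a fast method robust is to switch permanently once a
known self-play bound is violated; see \citet[Appendix~D]{alm} for a recent
example. For averaged optimistic Hedge that bound contains the opponent's
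dimension, so this shortcut proves the theorem only under an extra assumption.
Alternating between an honest protocol and multiplicative weights according to a
deliberately loose test goes back to \citet{ddk}. For a single learner, our budget
rule resembles the FlipFlop algorithm of \citet{flipflop}.

\section{Preliminaries and Notation}

Let $\Delta_d$ be the probability simplex in $\mathbb R^d$. For $v\in\mathbb R^d$,
put
\[
F(v)=\log\sum_{i=1}^d e^{v_i},\qquad \sigma(v)_i=e^{v_i-F(v)} .
\]
If $p=\sigma(v)$ and $p'=\sigma(v')$, then
\begin{gather}
\max_i v_i\le F(v)\le \ip{p}{v}+\log d, \label{eq:soft}\\
F(v')-F(v)\le \ip{p'}{v'-v}-\tfrac12\|p'-p\|_1^2. \label{eq:pinsker}
\end{gather}
The upper bound in \eqref{eq:soft} holds because $F(v)-\ip pv$ is the entropy of
$p$. For \eqref{eq:pinsker}, note that
$\ip{p'}{v'-v}-F(v')+F(v)=\sum_i p'_i\log(p'_i/p_i)$. By Pinsker's inequality,
this sum is at least $\frac12\|p'-p\|_1^2$.

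We write $\clip(v)$ for $v$ with each coordinate truncated to $[-1,1]$.

\section{Problem Formulation and Main Result}

The game is an $m\times n$ matrix $A$ with value
$V=\min_{y\in\Delta_n}\max_{x\in\Delta_m}\ip{x}{Ay}$. In round $t$ the $x$-player
plays $p_t\in\Delta_m$ and the $y$-player plays $q_t\in\Delta_n$. They observe
their gain vectors $Aq_t$ and $-A^\top p_t$, respectively.

A player knows only its own number of strategies and a bound $|A|_{\max}$ on the
absolute values of the entries. We divide all feedback by this bound, so that
$|A_{ij}|\le1$. In the original units, every bound on regret or accuracy below is
multiplied by $|A|_{\max}$.

The regret of the $x$-player is
\[
R_T=\max_{x\in\Delta_m}\sum_{t=1}^T\ip{x-p_t}{Aq_t}.
\]
Play is \emph{honest} if both players follow the algorithm. Our adversarial bounds
allow $Aq_t$ to be replaced by any vector in $[-1,1]^m$, so they also cover
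corrupted feedback. The duality gap of a pair $(z,w)$ is
\begin{equation}\label{eq:gap}
\gap(z,w)=\max_{x\in\Delta_m}\ip{x-z}{Aw}+\max_{y\in\Delta_n}\ip{z}{A(w-y)} .
\end{equation}
The two terms are the players' instantaneous regrets. They are nonnegative, and
their sum is at most $2$. Both $V$ and $\ip z{Aw}$ lie between
$\min_y\ip z{Ay}$ and $\max_x\ip x{Aw}$, so $|V-\ip z{Aw}|\le\gap(z,w)$.

\begin{theorem}[\citealp{khsc}; informal]\label{thm:informal}
One decentralized algorithm, with non-adaptive step-sizes and no knowledge of the
horizon, guarantees
\[
|V-\ip{p_T}{Aq_T}|=O(1/T)\qquad\text{and}\qquad R_T=O(\log T)
\]
in honest play, and $R_T=O(\sqrt T)$ against every opponent.
\end{theorem}

\section{Two routines and one test: Fast, Safe, and Honest without saying so}

Section~\ref{sec:ideas} explains the plan. Sections~\ref{sec:fast}
and~\ref{sec:safe} state the two classical routines. Section~\ref{sec:full} joins
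them and proves Theorem~\ref{thm:main}, the precise form of
Theorem~\ref{thm:informal}. All algorithms are written for the $x$-player. The
$y$-player runs the same code on its own gain vectors, with $n$ in place of $m$.

\subsection{High-Level Ideas}\label{sec:ideas}

In the fast routine the $x$-player moves from $z_s$ to $z_{s+1}$ by a short step
toward a smoothed best response to the opponent's last play $w_s$. The gain from
this move,
\[
\ip{z_{s+1}}{Aw_s}-\ip{z_s}{Aw_s},
\]
therefore measures its instantaneous regret after rescaling. The $x$-player can
compute this gain from $Aw_s$. So can the $y$-player, from $A^\top z_s$ and
$A^\top z_{s+1}$. The same is true with the roles exchanged, so the larger of the
two gains is known to both.

The players add up these common numbers and pause the fast routine whenever the
sum exceeds $\sqrt t$. Against an adversary, this caps the regret of the fast
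rounds. In honest play the players pause together, and since the sum is
$O(\log t)$, they soon stop pausing. The constant in this $O(\log t)$ never has to
be estimated.

\subsection{The Fast Routine: Averaged Optimistic Hedge}\label{sec:fast}

\begin{algorithm}[H]
\caption{Fast routine}\label{alg:fast}
Let $x_1$ be uniform and $g_0=0$. In step $s=1,2,\dots$:
\begin{algorithmic}[1]
\STATE Play $z_s=\frac1s(x_1+\dots+x_s)$ and observe the gain vector $g_s$.
\STATE Set $a_s=\clip\big(sg_s-(s-1)g_{s-1}\big)$ and
       $x_{s+1}=\sigma\big(\frac12(sg_s+a_s)\big)$.
\end{algorithmic}
\end{algorithm}

The $y$-player's counterparts of $x_s$ and $z_s$ are denoted $y_s$ and $w_s$.
Throughout, $L=2\log(mn)+5$. This constant appears only in the analysis.

\begin{theorem}\label{thm:fast}
If both players run Algorithm~\ref{alg:fast} and take their steps in the same
rounds, then $\gap(z_s,w_s)\le L/s$ for all $s\ge1$.
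\end{theorem}
\begin{proof}
See Appendix~\ref{app:fast}.
\end{proof}

\subsection{The Safe Routine: Hedge}\label{sec:safe}

The safe routine is Hedge \citep{fs} with the usual decreasing step-size
\citep{acg,cbl}.

\begin{algorithm}[H]
\caption{Safe routine}\label{alg:safe}
Let $G_0=0$. In step $j=1,2,\dots$:
\begin{algorithmic}[1]
\STATE Play $h_j=\sigma(\eta_jG_{j-1})$, where $\eta_j=\sqrt{(\log m)/j}$.
\STATE Observe the gain vector $f_j$ and set $G_j=G_{j-1}+f_j$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:safe}
For all $f_1,\dots,f_N\in[-1,1]^m$ and $x\in\Delta_m$, we have
$\sum_{j=1}^N\ip{x-h_j}{f_j}\le2\sqrt{N\log m}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:safe}.
\end{proof}

\subsection{Honest without saying so: The full framework}\label{sec:full}

After step $s+1$ of the fast routine, a player computes
\begin{equation}\label{eq:delta}
\delta_s=(s+1)\max\big\{\ip{z_{s+1}-z_s}{g_s},\ \ip{z_s}{g_s-g_{s+1}}\big\}.
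\end{equation}
The full algorithm compares the sum of these numbers with a \emph{budget}
$B(N_1,N_2)\ge0$, a nondecreasing function of the numbers $N_1$ and $N_2$ of fast
and safe steps taken so far. The default budget is $B=\sqrt{N_1+N_2}$, which
equals $\sqrt{t-1}$ in round $t$.

\begin{algorithm}[H]
\caption{Full algorithm}\label{alg:full}
In each round, let $S=\sum_{s=1}^{N_1-1}\delta_s$ (an empty sum is $0$).
\begin{algorithmic}[1]
\STATE If $S\le B(N_1,N_2)$, take the next step of the fast routine.
\STATE Otherwise, take the next step of the safe routine.
\end{algorithmic}
\end{algorithm}

Each routine sees only the feedback from its own steps and resumes where it
stopped. The first two rounds are always fast. A player stores a constant number
of vectors, and both step-size sequences are fixed in advance.

The next lemma says that $\delta_s$ is large enough to certify a player's regret,
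and that in honest play it is both shared and small.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(a)] For arbitrary feedback in $[-1,1]^m$ and every $x\in\Delta_m$,
\[
\ip{x-z_s}{g_s}\le\delta_s+\frac{2\log m+2}{s}.
\]
\item[(b)] If the two players take fast steps $s$ and $s+1$ in the same rounds,
then they compute the same $\delta_s$, and $\delta_s\le\gap(z_s,w_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z_s$ is a running average,
\begin{equation}\label{eq:avg}
(s+1)(z_{s+1}-z_s)=x_{s+1}-z_s .
\end{equation}

(a) By \eqref{eq:delta} and \eqref{eq:avg}, $\ip{x_{s+1}-z_s}{g_s}\le\delta_s$.
By \eqref{eq:soft}, $\ip{x-x_{s+1}}{sg_s+a_s}\le2\log m$. As $\|a_s\|_\infty\le1$,
this gives $\ip{x-x_{s+1}}{g_s}\le(2\log m+2)/s$. Add the two bounds.

(b) The $x$-player has $g_r=Aw_r$ for $r\in\{s,s+1\}$, so the two entries of its
maximum are
\[
\ip{z_{s+1}-z_s}{Aw_s}\qquad\text{and}\qquad\ip{z_s}{A(w_s-w_{s+1})}.
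\]
The $y$-player evaluates \eqref{eq:delta} with $(w_r,-A^\top z_r)$ in place of
$(z_r,g_r)$, and obtains the same two numbers in the opposite order. By
\eqref{eq:avg} and its analogue for $w_s$, multiplying them by $s+1$ gives
$\ip{x_{s+1}-z_s}{Aw_s}$ and $\ip{z_s}{A(w_s-y_{s+1})}$. Each is at most one of
the two nonnegative terms in \eqref{eq:gap}.
\end{proof}

Let $\tau$ be the largest integer $t$ with $\sqrt{t-1}<L(1+\log t)$. It depends
only on $m$ and $n$, and $\tau=O(L^2\log^2L)$.

\begin{theorem}\label{thm:main}
Let the $x$-player follow Algorithm~\ref{alg:full} for $T$ rounds, of which $T_1$
are fast and $T_2$ are safe.
\begin{enumerate}
\item With the default budget, against every opponent,
\[
R_T\le\big(1+2\sqrt{\log m}\big)\sqrt T+(2\log m+6)(1+\log T)=O(\sqrt T).
\]
\item With the default budget, in honest play,
\[
R_T\le L(1+\log T)+2\sqrt{\tau\log m}=O(\log T),
\]
and the pair played in round $T$ satisfies
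\[
|V-\ip{p_T}{Aq_T}|\le\gap(p_T,q_T)\le
\begin{cases}2L/T,&T\ge2\tau,\\ 4\tau/T,&T<2\tau.\end{cases}
\]
\item With the budget $B=\sqrt{N_2}$, against every opponent,
\[
R_T\le(2\log m+6)(1+\log T_1)+\big(1+2\sqrt{\log m}\big)\sqrt{T_2}.
\]
In honest play, $R_T=O(\log T)$ and the latest fast pair satisfies
$\gap(z_{T_1},w_{T_1})=O(1/T)$, with constants depending only on $m$ and $n$.
\end{enumerate}
The same statements hold for the $y$-player, with $m$ and $n$ exchanged.
\end{theorem}

\begin{proof}
\emph{Arbitrary opponent.} The test was passed just before the last fast step, so
$\sum_{s=1}^{T_1-2}\delta_s\le B(T_1,T_2)$. Fix a comparator $x$. Apply
Lemma~\ref{lem:key}(a) to the fast steps $s\le T_1-2$, charge $2$ to each of the
at most two remaining fast steps, and apply Theorem~\ref{thm:safe} to the safe
steps. This gives
\begin{equation}\label{eq:adv}
R_T\le B(T_1,T_2)+(2\log m+2)(1+\log T_1)+4+2\sqrt{T_2\log m}.
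\end{equation}
Part~1 and the first claim of part~3 follow by inserting the budget.

\emph{Honest opponent.} The players begin every round with the same
$(N_1,N_2,S)$. This is true in round~1. If it has been true so far, they choose
the same routine, and by Lemma~\ref{lem:key}(b) any new term of $S$ is the same
for both.

Hence Theorem~\ref{thm:fast} applies to the fast steps. It bounds the
instantaneous regret of fast step $s$ by $L/s$, and with Lemma~\ref{lem:key}(b) it
gives $\delta_s\le L/s$. Summing over $s$, and using Theorem~\ref{thm:safe} for
the safe steps, we obtain
\begin{gather}
R_T\le L(1+\log T_1)+2\sqrt{T_2\log m},\label{eq:hon}\\
\text{a safe step is taken only if }\ B(N_1,N_2)<L(1+\log N_1).\label{eq:only}
\end{gather}

With the default budget, \eqref{eq:only} rules out safe steps after round $\tau$.
Thus $T_2\le\tau$, and \eqref{eq:hon} gives the regret bound of part~2. If
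$T\ge2\tau$, round $T$ is fast step number $T_1\ge T/2$, so its gap is at most
$2L/T$. If $T<2\tau$, the gap is at most $2\le4\tau/T$.

With $B=\sqrt{N_2}$, applying \eqref{eq:only} to the last safe step gives
$T_2\le1+L^2(1+\log T)^2$. So \eqref{eq:hon} is $O(\log T)$, and
$\gap(z_{T_1},w_{T_1})\le L/(T-T_2)=O(1/T)$.
\end{proof}

\begin{remark}
Parts~1 and~2 prove Theorem~\ref{thm:informal} for the played pair in every round,
with constants polylogarithmic in $mn$. Part~3 gives the form of Theorem~4 of
\citet{khsc}: a regret bound $O(\log T_1+\sqrt{T_2})$, together with a value bound
for the pair produced by the optimistic routine. With that budget, honest players
may take $O(\log^2T)$ safe steps. We do not claim the every-round bound of part~2
and the refined bound of part~3 for one and the same budget.
\end{remark}

\begin{remark}
The argument of \citet{khsc} does not give that combination either. It bounds the
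number of safe rounds in honest play by a constant, and its adversarial estimate
contains a term of order $T_2^{1/4}\log T_1$ (written there as
$2^{T_3}\log T_1$). The single budget $B=N_2^{1/4}(1+\log(1+N_1))$ recovers these
guarantees too. In honest play \eqref{eq:only} gives $T_2\le L^4+1$, so the regret
is $O(\log T)$ and all fast rounds have gap $O(1/T)$. Against every opponent,
\eqref{eq:adv} gives
$R_T=O\big((1+T_2^{1/4})\log T_1+\sqrt{T_2}\big)=O(\sqrt T)$.
\end{remark}

\section{Conclusion and Future Work}

Honest players need not announce a switch, because their ordinary plays already
give them a common measure of regret. With this measure, the theorem of
\citet{khsc} follows from two classical routines and one comparison per round.

Like the original signaling scheme, our synchronization assumes that honest
players receive exact feedback. It would be interesting to find a shared test that
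tolerates noise, and to learn whether one exists for more than two players.

\appendix

\section{Averaged Optimistic Hedge}\label{app:fast}

We prove Theorem~\ref{thm:fast}. The telescoping is the standard one for
optimistic steps, as in \citet{khsc} and \citet{mt}, written here for the
potential $F$.

\begin{proof}
We have $sg_s=A(y_1+\dots+y_s)$, so $sg_s-(s-1)g_{s-1}=Ay_s$ and clipping has no
effect. The same holds for the $y$-player.

Treat the two players together. For $u=(x,y)\in\mathbb R^m\times\mathbb R^n$, put
\[
Ju=(Ay,-A^\top x),\qquad \Phi(u)=F(x)+F(y),\qquad \|u\|^2=\|x\|_1^2+\|y\|_1^2 .
\]
Then $\ip u{Ju}=0$, and since $|A_{ij}|\le1$,
\begin{equation}\label{eq:J}
|\ip u{Ju'}|\le\|x\|_1\|y'\|_1+\|x'\|_1\|y\|_1\le\tfrac12\|u\|^2+\tfrac12\|u'\|^2 .
\end{equation}
Let $u_0=v_0=0$, and for $s\ge1$ let $u_s=(x_s,y_s)$ and
$v_s=\frac12J(u_1+\dots+u_s)+\frac12Ju_s$. For every $s\ge0$, the pair $u_{s+1}$
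is obtained by applying $\sigma$ to each block of $v_s$.

Write $d_s=u_{s+1}-u_s$ and $b_s=\ip{u_{s+1}}{Ju_s}$. For $s\ge1$ we have
$2(v_s-v_{s-1})=Ju_s+Jd_{s-1}$ and $\ip{u_s}{Jd_{s-1}}=-b_{s-1}$. Applying
\eqref{eq:pinsker} to both blocks, and then \eqref{eq:J}, gives
\begin{align*}
2\Phi(v_s)-2\Phi(v_{s-1})
&\le\ip{u_{s+1}}{Ju_s+Jd_{s-1}}-\|d_s\|^2\\
&=b_s-b_{s-1}+\ip{d_s}{Jd_{s-1}}-\|d_s\|^2\\
&\le b_s-b_{s-1}+\tfrac12\|d_{s-1}\|^2-\tfrac12\|d_s\|^2 .
\end{align*}
Sum this over the first $s$ steps. Since $\Phi(v_0)=\log(mn)$, $b_0=0$,
$\|d_0\|^2=2$ and $b_s\le2$, we get $2\Phi(v_s)\le2\log(mn)+3$.

Finally, for any $u=(x,y)\in\Delta_m\times\Delta_n$, \eqref{eq:soft} and
\eqref{eq:J} give
\[
s\big(\ip x{Aw_s}-\ip{z_s}{Ay}\big)=2\ip u{v_s}-\ip u{Ju_s}\le2\Phi(v_s)+2\le L .
\]
The maximum of the left side over $u$ is $s\gap(z_s,w_s)$.
\end{proof}

\section{Hedge}\label{app:safe}

We prove Theorem~\ref{thm:safe} by the standard argument \citep{cbl,flipflop}.

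\begin{proof}
We may assume $m\ge2$ and $N\ge1$. In \eqref{eq:pinsker}, use
$\ip{p'-p}{v'-v}\le\frac12\|p'-p\|_1^2+\frac12\|v'-v\|_\infty^2$ to obtain
\[
F(v')-F(v)\le\ip{\sigma(v)}{v'-v}+\tfrac12\|v'-v\|_\infty^2 .
\]
Let $M_\eta(G)=\big(F(\eta G)-\log m\big)/\eta$. Taking $v=\eta_jG_{j-1}$ and
$v'=\eta_jG_j$ gives
\[
M_{\eta_j}(G_j)-M_{\eta_j}(G_{j-1})\le\ip{h_j}{f_j}+\eta_j/2 .
\]
Now $M_\eta(G)$ is the logarithm of the power mean of order $\eta$ of the
exponentiated coordinates of $G$, so it is nondecreasing in $\eta$. In particular
$M_{\eta_{j+1}}(G_j)\le M_{\eta_j}(G_j)$. Summing over $j$, and using
$M_{\eta_1}(0)=0$ and \eqref{eq:soft}, we get
\[
\ip x{G_N}-\frac{\log m}{\eta_N}\le M_{\eta_N}(G_N)
\le\sum_{j=1}^N\ip{h_j}{f_j}+\frac12\sum_{j=1}^N\eta_j .
\]
Both $(\log m)/\eta_N$ and $\frac12\sum_{j\le N}\eta_j$ are at most
$\sqrt{N\log m}$, which proves the claim.
\end{proof}

\end{document}
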